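\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Tg{T_\gamma}
\def\Lg{\Lambda_\gamma}
\def\dg{\,d\gamma}
\def\Wo{W^{1,2}_0}

\title[Kohler-Jobin meets Chiti]{Kohler-Jobin meets Chiti: a short proof of the Gaussian Kohler-Jobin inequality, via one test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Herscovici and Livshyts proved that half-spaces have the least Gaussian principal frequency among domains of a given Gaussian torsional rigidity. This note gives a short proof of their theorem, valid for arbitrary open sets. We write the torsion function of the half-space as a function of its first eigenfunction, and apply the same function to the first eigenfunction of the domain. This bounds the torsional rigidity from below by the integral of a concave function of the eigenfunction. A comparison of Chiti type, proved here by expanding a square, finishes the argument.

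The only geometric input is Ehrhard's principle for the Dirichlet integral.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma$ be the standard Gaussian measure on $\R^n$, and let
$$Lv=\Delta v-\langle x,\nabla v\rangle$$
be the Ornstein-Uhlenbeck operator. For a non-empty open set $K\subset\R^n$, denote by $\Wo(K,\gamma)$ the closure of $C_c^\infty(K)$ in the norm $(\int (v^2+|\nabla v|^2)\dg)^{1/2}$. Its elements are extended by zero, and all integrals against $\gamma$ are taken over $\R^n$. The Gaussian torsional rigidity and the Gaussian principal frequency of $K$ are
$$\Tg(K)=\sup_{v}\frac{(\int v\dg)^2}{\int|\nabla v|^2\dg}\in(0,\infty],
\qquad
\Lg(K)=\inf_{v}\frac{\int|\nabla v|^2\dg}{\int v^2\dg},$$
where $v$ runs over the non-zero elements of $\Wo(K,\gamma)$.

For the Lebesgue measure, the inequalities of Faber-Krahn and Saint-Venant say that, at fixed volume, balls have the least principal frequency and the greatest torsional rigidity (see P\'olya and Szeg\H{o} \cite{PS}). Both follow from the Schwarz rearrangement. In the Gauss space, Ehrhard's rearrangement \cite{Ehr} gives the same two statements for half-spaces (see Carlen and Kerce \cite{CK}, and Livshyts \cite{Liv}).

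P\'olya and Szeg\H{o} conjectured that balls also have the least principal frequency at fixed torsional rigidity. Kohler-Jobin \cite{KJ78,KJ82} proved this by inventing a new rearrangement, later extended by Brasco \cite{Bra}. The Gaussian counterpart is the following result of Herscovici and Livshyts \cite[Theorem 1.1]{HL}, stated there for bounded Lipschitz domains.

\begin{theorem}\label{main}
Let $K\subset\R^n$ be a non-empty open set, and let $H$ be a half-space with $\Tg(K)=\Tg(H)$. Then $\Lg(K)\geq\Lg(H)$.
\end{theorem}

We know of two earlier proofs. The one in \cite{HL} computes a modified torsional rigidity of each level set of the eigenfunction by the co-area formula, applies the Saint-Venant inequality to each of these sets, and builds a rearrangement by solving a differential equation. Chiacchio, Ferone, Mercaldo and Wang \cite{CFMW}, who also treat unbounded sets and the $p$-Laplacian, follow another route going back to Kohler-Jobin. They attach a half-space to each member of a one-parameter family of generalized torsion problems. They show that these half-spaces are nested, using a mass comparison and a differentiation formula, and then let the parameter tend to $\Lg(K)$.

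The proof below needs no new rearrangement, no co-area formula and no deformation. Let $u$ and $h$ be first eigenfunctions of $K$ and $H$ with the same integral, and write the torsion function of $H$ as $\varphi(h)$. If $\Lg(K)<\Lg(H)$, then
\begin{equation}\label{chain}
\Tg(K)>\int G(u)\dg\geq\int G(h)\dg=\Tg(H),
\end{equation}
where $G$ is an explicit expression in $\varphi$. The first inequality comes from the test function $\varphi(u)$. The second holds because $h$ is more concentrated than $u$, while $G$ is concave: $-G''$ turns out to be a sum of two squares.

Several ingredients are old. Testing the torsional rigidity with functions of $u$ is the method of prescribed level lines of \cite{PS}, and it underlies Kohler-Jobin's modified rigidity. Our $\varphi$ is her optimal profile, computed for $H$ instead of $K$. The comparison between $u$ and $h$ is due to Chiti \cite{Chi} in the Lebesgue case, following Payne and Rayner \cite{PR} and Kohler-Jobin \cite{KJ81}, and to Betta, Chiacchio and Ferone \cite{BCF} in the Gaussian case. We prove the version we need in full. The square expanded in that proof amounts to the Saint-Venant inequality for Bandle's generalized torsion problem (see \cite{Ban,CFMW}). Among recent works, Amato et al.\ \cite{Ama} stress the similarity between the inequalities of Chiti and Kohler-Jobin, but use the Kohler-Jobin rearrangement for the latter. Della Pietra et al.\ \cite{DP} transplant a profile in the opposite direction, along the level sets of the torsion function, for the Monge-Amp\`ere operator. What we have not found in the literature is the concavity of $G$, and the resulting deduction \eqref{chain} of the one inequality from the other.

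Section 2 collects standard facts and describes the half-space. Section 3 proves the concavity of $G$, and Section 4 contains the comparison and the proof of Theorem \ref{main}.

\section{Preliminaries}

\subsection{General}

We use the following standard facts without further comment. If $v\in\Wo(K,\gamma)$, and $F$ is Lipschitz and piecewise $C^1$ with $F(0)=0$, then $F(v)\in\Wo(K,\gamma)$ and $\nabla F(v)=F'(v)\nabla v$. A function in $W^{1,2}(\R^n,\gamma)$ which vanishes almost everywhere outside an open half-space $H$ belongs to $\Wo(H,\gamma)$.

The embedding of $W^{1,2}(\R^n,\gamma)$ into $L^2(\gamma)$ is compact, as the Hermite expansion shows. Hence the infimum defining $\Lg(K)$ is attained. After taking the absolute value and rescaling, we get a minimizer $u\geq0$ with $\int u\dg=1$. We call any such $u$ a \emph{first eigenfunction} of $K$. It satisfies
\begin{equation}\label{weak}
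\int\langle\nabla u,\nabla v\rangle\dg=\Lg(K)\int uv\dg
\qquad\text{for all } v\in\Wo(K,\gamma).
\end{equation}

For $f\geq0$, the Ehrhard rearrangement $f^*$ is the non-decreasing function of $x_1$ which has the same distribution under $\gamma$ as $f$.

\begin{theorem}[Ehrhard's principle \cite{Ehr}, see also \cite{CK}]\label{ehr}
If $f\in W^{1,2}(\R^n,\gamma)$ is non-negative, then $f^*\in W^{1,2}(\R^n,\gamma)$ and
$\int|\nabla f^*|^2\dg\leq\int|\nabla f|^2\dg.$
\end{theorem}

\subsection{The eigenfunction and the torsion function of a half-space}

By rotation invariance, we may fix for the rest of the note
$$H=\{x_1>s\},\qquad \lambda=\Lg(H).$$
A first eigenfunction of $H$ vanishes outside $H$, so it is not constant, and $\lambda>0$. By Theorem \ref{ehr}, its rearrangement is again a first eigenfunction of $H$. We denote this rearrangement by $h$, and view it also as a continuous non-decreasing function on $\R$ with $h(s)=0$.

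\begin{lemma}\label{half}
The function $h$ is a smooth increasing bijection of $[s,\infty)$ onto $[0,\infty)$, and $Lh=-\lambda h$ in $H$. There is a smooth function $\varphi$ on $[0,\infty)$, with $\varphi(0)=0$ and $0<\varphi'\leq1/\lambda$, such that $w=\varphi(h)$ satisfies
$$Lw=-1\ \text{ in } H,\qquad \Tg(H)=2\int w\dg-\int|\nabla w|^2\dg.$$
\end{lemma}

\begin{proof}
Let $p$ be the standard Gaussian density on $\R$. Test the equation \eqref{weak} for $h$ with $v(x)=\int_{-\infty}^{x_1}\zeta$, where $\zeta\in C_c^\infty(s,\infty)$. By Fubini's theorem,
$$p(r)h'(r)=\lambda\int_r^\infty hp\qquad(r>s).$$
Thus $h$ is smooth on $[s,\infty)$, and $Lh=(ph')'/p=-\lambda h$ there. Define $w$ by $w=0$ on $(-\infty,s]$ and
$$p(r)w'(r)=\int_r^\infty p\qquad(r>s),$$
so that $Lw=-1$ in $H$. As $h$ is non-decreasing, its Gaussian mean over $(r,\infty)$ is at least its mean over $\R$, which is $1$. Therefore $h'\geq\lambda w'>0$ on $[s,\infty)$. Since $w'(r)\sim1/r$ as $r\to\infty$, the function $h$ is unbounded. So $\varphi=w\circ h^{-1}$ is smooth on $[0,\infty)$, with $\varphi(0)=0$ and $0<\varphi'\leq1/\lambda$.

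In particular, $w=\varphi(h)\in\Wo(H,\gamma)$. Integration by parts gives $\int v\dg=\int\langle\nabla w,\nabla v\rangle\dg$ for $v\in C_c^\infty(H)$, and hence for all $v\in\Wo(H,\gamma)$. By the Cauchy-Schwarz inequality, $\Tg(H)=\int|\nabla w|^2\dg=\int w\dg$.
\end{proof}

\section{A concave lower bound for the torsional rigidity}

With $\varphi$ as in Lemma \ref{half}, set for $t\geq0$
$$\psi(t)=\int_0^t\varphi'(\tau)^2\,d\tau,\qquad G(t)=2\varphi(t)-\lambda t\psi(t).$$
Both $\varphi$ and $\psi$ are Lipschitz and vanish at $0$. In particular, $G(v)$ is integrable for every non-negative $v\in L^2(\gamma)$.

\begin{prop}\label{key}
The function $G$ has the following properties:
\begin{enumerate}
\item if $u$ is a first eigenfunction of a non-empty open set $K$, then
$$\Tg(K)\geq\int G(u)\dg+\big(\lambda-\Lg(K)\big)\int u\psi(u)\dg;$$
\item $\Tg(H)=\int G(h)\dg$;
\item $G''<0$ on $(0,\infty)$.
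\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Parts (1) and (2).} Testing \eqref{weak} with $\psi(u)$, we get
$$\int|\nabla\varphi(u)|^2\dg=\int\langle\nabla u,\nabla\psi(u)\rangle\dg=\Lg(K)\int u\psi(u)\dg.$$
Hence the right-hand side in (1) equals $2\int\varphi(u)\dg-\int|\nabla\varphi(u)|^2\dg$. This is at most $\Tg(K)$, because $2a-b\leq a^2/b$. For $K=H$ and $u=h$ it equals $\Tg(H)$, by Lemma \ref{half}.

\medskip
\textbf{Part (3).} Differentiating twice,
$$G''(t)=2\varphi''(t)\big(1-\lambda t\varphi'(t)\big)-2\lambda\varphi'(t)^2.$$
On the other hand, in $H$ we have
$$-1=L\big(\varphi(h)\big)=\varphi''(h)|\nabla h|^2-\lambda h\varphi'(h),$$
that is, $1-\lambda h\varphi'(h)=-\varphi''(h)|\nabla h|^2$. Therefore
$$G''(h)=-2\varphi''(h)^2|\nabla h|^2-2\lambda\varphi'(h)^2<0,$$
and $h$ takes every positive value in $H$.
\end{proof}

\section{The Chiti-style comparison in the Gauss space, and the proof of Theorem \ref{main}}

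Let $u$ be a first eigenfunction of $K$. For $t\geq0$, put
$$A(t)=\int(u-t)_+\dg,\qquad B(t)=\int(h-t)_+\dg.$$

\begin{prop}\label{chiti}
If $\Lg(K)\leq\lambda$, then $A(t)\leq B(t)$ for all $t\geq0$.
\end{prop}

\begin{proof}
The function $A-B$ is continuous, vanishes at $0$ and tends to $0$ at infinity. If the claim fails, it attains a positive maximum at some $t>0$. Its left derivative at $t$ is then non-negative, which means that
$$\gamma(\{u\geq t\})\leq\gamma(\{h\geq t\}).$$
Consequently, both functions
$$f=\big((u-t)_+\big)^*,\qquad g=(h-t)_+$$
vanish almost everywhere outside the half-space $\{h>t\}\subset H$. They belong to $\Wo(H,\gamma)$, and their integrals are $A(t)$ and $B(t)$.

By the definition of $\lambda$, the form
$$Q(v_1,v_2)=\int\big(\langle\nabla v_1,\nabla v_2\rangle-\lambda v_1v_2\big)\dg$$
is positive semi-definite on $\Wo(H,\gamma)$. By Theorem \ref{ehr}, and by \eqref{weak} with $v=(u-t)_+$,
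$$Q(f,f)\leq\Lg(K)\int u(u-t)_+\dg-\lambda\int(u-t)_+^2\dg\leq\lambda tA(t).$$
Next, $g=h-t$ on $\{h>t\}$, so for $v=f$ and for $v=g$ the equation \eqref{weak} for $h$ gives
$$Q(g,v)=\int\big(\langle\nabla h,\nabla v\rangle-\lambda(h-t)v\big)\dg=\lambda t\int v\dg.$$
Expanding the square, we obtain
$$0\leq Q(f-g,f-g)\leq\lambda t\big(A(t)-2A(t)+B(t)\big)=\lambda t\big(B(t)-A(t)\big)<0,$$
a contradiction.
\end{proof}

\textbf{Proof of Theorem \ref{main}.} Suppose that $\Lg(K)\leq\lambda$. Taylor's formula reads
$$G(a)=G'(0)\,a+\int_0^\infty G''(t)\,(a-t)_+\,dt\qquad(a\geq0).$$
We substitute $a=u$ and $a=h$ and integrate against $\gamma$. Tonelli's theorem applies since $G''\leq0$, and the linear terms agree since $\int u\dg=\int h\dg$. Together with Proposition \ref{key}, this gives
\begin{equation}\label{deficit}
\Tg(K)-\Tg(H)\geq\big(\lambda-\Lg(K)\big)\int u\psi(u)\dg+\int_0^\infty|G''(t)|\big(B(t)-A(t)\big)\,dt.
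\end{equation}
The last integral is non-negative by Proposition \ref{chiti}, and $\int u\psi(u)\dg>0$ because $\varphi'>0$. Hence $\Lg(K)<\Lg(H)$ implies $\Tg(K)>\Tg(H)$, which proves the theorem. $\square$

\begin{remark}
The estimate \eqref{deficit} also gives information on the case of equality. If $\Tg(K)=\Tg(H)$ and $\Lg(K)=\Lg(H)$, then $A\equiv B$, since $G''<0$. Thus $u$ and $h$ have the same distribution. Dirichlet eigenfunctions of a bounded open set are bounded, while $h$ is not, so the inequality in Theorem \ref{main} is strict for every bounded $K$.
\end{remark}

\end{document}
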